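# Convergence to High Welfare in Information Retrieval Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study information retrieval games in which every author has an arbitrary finite set of documents, and a document may be relevant to many topics. We prove that ranking alone can make every better-response dynamics converge to an equilibrium with a constant fraction of the optimal user welfare. For authors who seek exposure, our mediator loses a factor of at most 7 and reaches equilibrium within $n$ rounds of best responses, where $n$ is the number of authors. For authors who seek clicks, one public random bit per author gives a factor of 24 in expectation. We also determine the limits of mediators that treat each query in isolation. Their best factor is exactly $n$ for exposure and, without public randomness, $\Theta(\log\log n)$ for clicks.

## 1 Introduction

A search engine shapes the corpus it ranks. Authors observe which documents are displayed and rewrite their own, so every ranking function, or *mediator*, induces a game. The designer of this game would like the rewriting to stop, and would like the users to be well served when it does.

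Ben-Porat, Rosenberg, and Tennenholtz (2019) showed that the probability ranking principle (PRP) of Robertson (1977) meets the first goal when each document concerns a single topic. They asked about the rate of convergence, about documents with several topics, and about the welfare of the resulting equilibrium. With several topics per document the PRP may have no pure equilibrium. When authors seek exposure, its equilibria may also be almost worthless to the users. The natural stable alternative, the Shapley mediator, has unbounded welfare loss as well (Ben-Porat and Tennenholtz 2018).

In this paper we show that both goals can be met for arbitrary multi-topic documents, under each of the two standard utility schemes. Our mediators see only the published documents, make no payments, answer every query, and run in polynomial time.

### 1.1 Related Work

Ben Basat, Tennenholtz, and Kurland (2017) showed that the PRP can be suboptimal when authors are strategic. In the single-topic model, better-response dynamics converge but may take exponentially many steps (Ben-Porat, Rosenberg, and Tennenholtz 2019; 2020).

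The closest work is that of Ben-Porat and Tennenholtz (2018), whose multi-topic model we use. For exposure-seeking authors, they prove that no mediator that always displays a document and satisfies their fairness axioms can guarantee an equilibrium. One of these axioms requires each query to be treated in isolation. Our mediator for exposure does not satisfy their axioms, and Theorem 3 shows that treating queries in isolation rules out a constant welfare guarantee.

Yao et al. (2023a) bound the price of anarchy of top-$K$ ranking by 2 when authors seek engagement. Their bound concerns coarse correlated equilibria and gives no convergence, and they show that it becomes unbounded under exposure. Yao et al. (2023b) align the authors with user welfare by designing their rewards separately from the ranking. Madmon et al. (2025) prove convergence for a linear ranking function. Nachimovsky and Tennenholtz (2025) obtain convergence to high welfare in a symmetric Blotto-type game by adding dummy documents. Reinman et al. (2026) obtain equilibria from greedy, utility-induced rankings, assuming that an author's utility equals the users' gain from her document. We also order documents greedily, but must create that alignment ourselves.

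Several of our tools are borrowed. Lemma 3 follows the analyses of greedy submodular maximization and of valid utility games (Fisher, Nemhauser, and Wolsey 1978; Vetta 2002). Decomposing quality into thresholds underlies the Shapley mediator. Random sampling and half-value prices come from auction design (Goldberg, Hartline, and Wright 2001; Feldman, Gravin, and Lucier 2015). Lemma 6 is a version of the principle that stable sharing rules need weighted potentials (Chen, Roughgarden, and Valiant 2010; Gopalakrishnan, Marden, and Wierman 2014).

### 1.2 Our Contribution

To our knowledge, ours are the first mediators for the general model that combine convergence with a welfare guarantee independent of $n$. The table gives the best price of anarchy among mediators under which every better-response dynamics converges. A *local* mediator treats each query in isolation. A *seeded* mediator makes one public random draw before play begins.

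| Utility | Local, no seed | Local, seeded | Unrestricted |
|---|---|---|---|
| Exposure | $n$ (Theorem 3) | $n$ (Theorem 3) | at most 7, no seed (Theorem 1) |
| Action | $\Theta(\log\log n)$ (Theorem 4) | at most 24 (Theorem 2) | at most 24, seeded |

The difficulty is that impressions are both the authors' reward and the users' service. Under exposure the game is also constant-sum. We resolve this by giving all surplus impressions to the author of the most valuable document, while making the other authors' incentives independent of its content.

Under clicks, rewarding marginal contributions is feasible and stable, but wastes the topics on which the best documents nearly tie. We show that the equilibrium of a random half of the authors gives good thresholds for these topics, although the documents in that equilibrium depend on the sample.

### 1.3 Paper Organization

Section 2 presents the model. Section 3 constructs the two mediators, and Section 4 gives the tight bounds for local mediators. Section 5 discusses what remains open. Three supporting proofs appear in the appendix.

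## 2 Problem Statement

There are $n\ge2$ authors $N=[n]$, topics $M=[m]$, and a query distribution $D$ with full support on $M$. A *document* is a vector $x\in[0,1]^m$, where $x(k)$ is its quality on topic $k$. Author $j$ publishes a document $a_j$ from a finite nonempty set $A_j$, and $\mathbf a=(a_1,\dots,a_n)$ is a *profile*. Single-topic documents are those with at most one nonzero coordinate.

A *mediator* $R$ observes $D$ and $\mathbf a$, but not the sets $A_j$. On topic $k$ it displays $a_j$ with probability $R_j(k,\mathbf a)$, where $\sum_jR_j(k,\mathbf a)\le1$. It is *complete* if this sum always equals 1. It is *local* if, for each $n$, there is one function $\rho$ such that
$$R_j(k,\mathbf a)=\rho_j(a_1(k),\dots,a_n(k)).$$
A local mediator may treat different authors differently. The PRP, scoring mediators and the Shapley mediator are all local.

**Definition 1 (Utilities).** The exposure-targeted and action-targeted utilities are
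$$u^{Ex}_j(\mathbf a)=\sum_kD(k)R_j(k,\mathbf a),\qquad u^{Ac}_j(\mathbf a)=\sum_kD(k)R_j(k,\mathbf a)\,a_j(k).$$

As in Ben-Porat and Tennenholtz (2018), an impression on any topic counts as exposure. Under both schemes, the *user welfare* is the expected quality displayed, $U(\mathbf a)=\sum_ju^{Ac}_j(\mathbf a)$.

The *value* of a collection $X$ of documents is
$$V(X)=\sum_kD(k)\max_{x\in X}x(k),$$
where an empty maximum is 0. Our benchmark is $\mathrm{OPT}=\max_{\mathbf a}V(\mathbf a)$, the welfare of a planner who chooses both the documents and the ranking. We write $\mathbf o$ for a profile attaining it, $t_+=\max(t,0)$, and $H_i=1+\frac12+\dots+\frac1i$, with $H_0=0$.

### 2.1 Further Game Theory Notation

An *improvement path* is a sequence of profiles in which, at each step, one author changes her document and strictly gains. A *pure Nash equilibrium* (PNE) is a profile admitting no such step. If all improvement paths are finite, every better-response dynamics ends at a PNE (Monderer and Shapley 1996). Following Ben-Porat, Rosenberg, and Tennenholtz (2019), we call $R$ *$u$-learnable* if this holds in every game induced by $R$ and $u$.

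A *round* is a stretch of consecutive profiles such that each author plays a best response in at least one of them.

A *seeded mediator* is a distribution over mediators, which may depend on $n$ only. One mediator is drawn, announced, and then kept fixed. A seeded mediator is learnable, complete or local if every outcome of the draw is.

**Definition 2 (Price of anarchy).** A learnable mediator has price of anarchy at most $C$ if, in every game,
$$\mathbb E\Big[\min_{\mathbf a\text{ a PNE}}U(\mathbf a)\Big]\ge \mathrm{OPT}/C.$$
The expectation is over the seed, if there is one. Thus the worst equilibrium is selected after the seed is known.

### 2.2 An Illustrative Example

The PRP displays a document of highest quality, breaking ties uniformly. Arrange four equally likely topics in a $2\times2$ grid. Author 1 writes on a row and author 2 on a column. Author 1 has quality 1 on the diagonal and $\frac12$ off it, and author 2 has the reverse. They share exactly one topic, which author 1 wins if and only if it is diagonal. Under either utility this is matching pennies, so there is no PNE.

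Now let $D=(0.1,0.9)$ and let $\delta$ be small. Author 1 chooses between $(1,0)$ and $(\delta,\delta)$, and author 2 has only $(\delta/2,\delta/2)$. Under the PRP, author 1 obtains exposure $0.1$ from her first document and 1 from her second. The equilibrium welfare is therefore $\delta$, while $\mathrm{OPT}\ge0.1$.

## 3 Better-Response Learning with Constant Welfare Loss

We treat the two utility schemes in turn. For each, we define a mediator, prove convergence, and then bound the welfare.

### 3.1 Exposure-Targeted Utility

The *gain* of a document $x$ after a list $\sigma=(x_1,\dots,x_t)$ is
$$g(x\mid\sigma)=V(x_2,\dots,x_t,x)-V(x_2,\dots,x_t).$$
The first document of the list is deliberately ignored, so $g(x\mid\sigma)=V(x)$ for $t\le1$. Gains never increase as the list grows.

Given a profile, repeatedly append the unlisted document of largest gain, breaking ties toward the smaller author index. The *credit* $c_j(\mathbf a)$ is the gain of $a_j$ when it is appended. The first author $\ell$ is the *leader*, and the others are *followers*. Put
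$$v=V(a_\ell)=c_\ell,\qquad F=V(\mathbf a_{-\ell})=\sum_{j\ne\ell}c_j .$$
With the convention $0/0=0$, define the shares
$$y_j=\frac{c_j}{2v+V(\mathbf a_{-\ell,-j})}\quad(j\ne\ell),\qquad y_\ell=1-\sum_{j\ne\ell}y_j .$$
Since $V(a_j)\le v$, each denominator lies in $[v+F,\,2v+F]$. Hence, if $v>0$,
$$y_j\ge\frac{c_j}{2v+F}\quad(j\ne\ell),\qquad y_\ell\ge\frac v{v+F}.\tag{1}$$

**Definition 3 (The credit mediator).** Assign author $j$ the quota
$$e_j=\frac{15}{16}\,y_j+\frac1{16}\Big(\frac{1-v}n+v\cdot\mathbb 1_{j=\ell}\Big).$$
The mediator $R^{CR}$ chooses display probabilities that maximize $U$ subject to $\sum_jR_j(k,\mathbf a)=1$ for all $k$ and $u_j^{Ex}(\mathbf a)=e_j$ for all $j$.

The quotas are nonnegative and sum to 1, so $R_j\equiv e_j$ is feasible. The maximization is a transportation problem and is solvable in polynomial time.

We first show that seeking exposure amounts to seeking credit.

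**Lemma 1.** *For fixed $\mathbf a_{-j}$, the quota $e_j$ is a strictly increasing function of the credit $c_j$.*

*Proof.* Let $i$ be the author who would lead in the absence of $j$. Put $v'=V(a_i)$ and $F'=V(\mathbf a_{-j})$.

Consider the documents that make $j$ a follower. For all of them the leader is $i$, so neither the denominator of $y_j$ nor the second term of $e_j$ varies. If $v'>0$, then $e_j$ strictly increases with $c_j$. If $v'=0$, all these documents have credit 0 and the same quota.

Next consider the documents that make $j$ the leader. The followers' credits do not depend on which one she uses. Hence $y_j$ is a nondecreasing function of $v=c_j$. The second term of $e_j$ strictly increases with $v$, as $n\ge2$.

Finally, suppose $x$ makes $j$ a follower and $x'$ makes her the leader. Her role is determined by the value of her document, so $V(x)<V(x')$. Thus $x'$ has the larger credit. Under $x$, her share is 0 if $v'=0$. Otherwise it is at most $v'/(v'+F')$, because $c_j\le v'$ and $2v'+V(\mathbf a_{-i,-j})\ge v'+F'$. Under $x'$, her share is at least $v/(v+F')$ by (1), where $v=V(x')\ge v'$ and $v>0$. Moreover,
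$$\frac{1-v'}n\le\frac1n<\frac{1-v}n+v .$$
So $x'$ also has the larger quota. ∎

**Lemma 2.** *$R^{CR}$ is $u^{Ex}$-learnable, and any improvement path is at a PNE after $n$ rounds.*

*Proof.* Let $j_1,\dots,j_n$ be the order in which the authors are listed. We claim that the vector
$$(c_{j_1},-j_1,c_{j_2},-j_2,\dots,c_{j_n},-j_n)$$
increases lexicographically at every improvement step.

Suppose $j$ improves from $\mathbf a$ to $\mathbf a'$. By Lemma 1, $c_j(\mathbf a')>c_j(\mathbf a)$. Let $t$ be the first position occupied by $j$ in either list. Before position $t$, the two lists share a prefix $\sigma$. If some $i\ne j$ took position $t$ under $\mathbf a'$, then $j$ would take it under $\mathbf a$, and
$$c_j(\mathbf a')\le g(a_j'\mid\sigma)\le g(a_i\mid\sigma)\le c_j(\mathbf a),$$
a contradiction. So $j$ takes position $t$ under $\mathbf a'$. Under $\mathbf a$, that position holds either $j$ with a smaller credit, or an author whom $a_j'$ beats. This proves the claim, and hence learnability.

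For the rate, call a list of author–document pairs *optimal* if each pair maximizes (gain, $-$index) among all authors not listed earlier and all documents available to them. If the listed authors publish the listed documents, the mediator's list begins with these pairs, whatever the others publish.

None of these authors can improve. Indeed, if the $s$-th one deviates, the first $s-1$ positions are unchanged, and she already has the largest possible gain after them. Thus an optimal list, once published, stays published.

Suppose an optimal list $\sigma$ of length less than $n$ is published. Let $j$ be the author in an optimal extension by one pair, and let $\gamma$ be its gain. Whatever the other unlisted authors do, $j$ can obtain credit $\gamma$, and her credit is at most $g(a_j\mid\sigma)\le\gamma$. Any best response of hers therefore extends $\sigma$ optimally. Starting from the empty list, each round adds a pair, so after $n$ rounds nobody can improve. ∎

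The next lemma shows that the equilibrium corpus is good. The one after it shows that the quotas leave room to exploit it.

**Lemma 3.** *At every PNE, $\mathrm{OPT}\le v+2F$.*

*Proof.* By Lemma 1, no author can raise her credit. In particular $V(o_\ell)\le v$, since otherwise the leader would gain by publishing $o_\ell$.

Let $B_k=\max_{j\ne\ell}a_j(k)$. If a follower $j$ switches to $o_j$, either she becomes the leader or her gain is measured against a subset of $\mathbf a_{-\ell}$. Both cases give
$$c_j\ge\sum_kD(k)(o_j(k)-B_k)_+ .$$
Consequently,
$$V(\mathbf o_{-\ell})\le\sum_kD(k)B_k+\sum_{j\ne\ell}c_j=2F.$$
The lemma follows from $\mathrm{OPT}\le V(o_\ell)+V(\mathbf o_{-\ell})$. ∎

**Lemma 4.** *At every profile, $U\ge\frac{15}{256}(3v+5F)$.*

*Proof.* If $v=0$ then $F=0$, so assume $v>0$. We construct partial display probabilities $X_{jk}$.

Give the leader $X_{\ell k}=v/(v+F)$ on every topic. For a follower $j$, let $I_{jk}=(b,a_j(k)]$, where $b$ is the best quality on topic $k$ among the earlier followers. The interval is empty if $a_j(k)\le b$. With $B_k=\max_{j\ne\ell}a_j(k)$, these intervals partition $(0,B_k]$, and $c_j=\sum_kD(k)|I_{jk}|$. Set
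$$X_{jk}=\frac{\big|I_{jk}\cap[B_k-F,B_k]\big|}{2v+F}.$$
The followers use at most $F/(2v+F)$ of each topic, so $\sum_jX_{jk}\le1$. By (1), $\sum_kD(k)X_{jk}\le y_j$ for every author.

Since $a_j(k)\ge t$ for $t\in I_{jk}$,
$$\sum_{j\ne\ell}X_{jk}a_j(k)\ge\frac1{2v+F}\int_{B_k-F}^{B_k}t_+\,dt\ge\frac{FB_k-F^2/2}{2v+F}.$$
As $\sum_kD(k)B_k=F$, the welfare of $X$ is at least
$$\frac{v^2}{v+F}+\frac{F^2}{2(2v+F)}\ \ge\ \Big(\frac v2-\frac{v+F}{16}\Big)+\frac12\Big(F-\frac{2v+F}4\Big)=\frac{3v+5F}{16}.$$
Here we used $p^2/q\ge2tp-t^2q$ with $t=\frac14$ and $t=\frac12$.

The plan $\frac{15}{16}X$ exceeds no quota. Its unused traffic equals its total unmet quota, so it extends to a feasible plan with no less welfare. The mediator's plan is at least as good. ∎

**Theorem 1.** *$R^{CR}$ is complete and $u^{Ex}$-learnable, reaches a PNE within $n$ rounds, and has price of anarchy at most 7.*

*Proof.* Convergence is Lemma 2. At a PNE, Lemmas 3 and 4 give
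$$U\ge\frac{15}{256}\cdot\frac52(v+2F)\ge\frac{75}{512}\,\mathrm{OPT}\ge\frac{\mathrm{OPT}}7.\qquad∎$$

Users are also protected before convergence. Since $V(\mathbf a)\le v+F$, Lemma 4 gives $U(\mathbf a)\ge V(\mathbf a)/6$ at every profile.

### 3.2 Action-Targeted Utility

An author cannot be paid in clicks on topics where her quality is zero, so quotas are no longer freely available. We instead let some authors set thresholds for the others.

**Definition 4 (The sampling mediator).** The seed places each author of $[n-1]$ in a set $S$ independently with probability $\frac12$. Let $T=[n-1]\setminus S$. On topic $k$, let $p_k\ge s_k$ be the two highest qualities among the authors of $S$, with missing values taken as 0. The mediator $R^{SA}$ displays:

1. the best document of $S$, with probability $\frac{12}{24}\cdot\frac{p_k-s_k}{p_k}$ (zero if $p_k=s_k$);
2. the document of the lowest-indexed author in $T$ whose quality is at least $p_k/2$, if there is one, with probability $\frac{11}{24}$;
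3. the document of author $n$, with all the remaining probability.

**Proposition 1.** *$R^{SA}$ is $u^{Ac}$-learnable.*

*Proof.* Fix $S$. An author $i\in S$ has utility $\frac12\big(V(\mathbf a_S)-V(\mathbf a_{S\setminus\{i\}})\big)$, so her improvements raise $V(\mathbf a_S)$. A move by an author outside $S$ changes neither $V(\mathbf a_S)$ nor the utility of any lower-indexed author outside $S$. Form the vector consisting of $V(\mathbf a_S)$ followed by the utilities of the authors outside $S$, in index order. It increases lexicographically at every improvement step. ∎

For each $S$, fix a PNE $\mathbf a^S$ of least welfare, and let $p_k,s_k$ refer to it. Define
$$P_S=\sum_kD(k)p_k,\qquad G_S=\sum_kD(k)(p_k-s_k).$$
Let $Y_S$ be the $D$-average of the quality selected by rule 2, counting 0 when no author qualifies. Write $P,G,Y$ for the expectations over $S$, and put $v_n=\max_{x\in A_n}V(x)$.

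Author $n$ receives at least $\frac1{24}$ of every topic whatever she publishes, so her equilibrium utility is at least $v_n/24$. Hence
$$24\,\mathbb E[U(\mathbf a^S)]\ge12G+11Y+v_n.\tag{2}$$

We now record what equilibrium implies for each group.

**Proposition 2.** *Fix $S$ and any documents $b_j\in A_j$ for $j\in[n-1]$. Let $\alpha_k=\max_{j\in S}b_j(k)$ and $\beta_k=\max_{j\in T}b_j(k)$. Then*
$$\sum_kD(k)(\alpha_k-p_k)_+\le G_S,\tag{3}$$
$$\sum_kD(k)\min(p_k,\beta_k)\le2Y_S+\tfrac12P_S.\tag{4}$$

*Proof.* By switching to $b_i$, an author $i\in S$ would obtain at least $\frac12\sum_kD(k)(b_i(k)-p_k)_+$. The equilibrium utilities in $S$ sum to $\frac12G_S$. Summing the equilibrium conditions gives (3).

Let $K$ be the set of topics on which rule 2 finds an author. Then $Y_S\ge\frac12\sum_{k\in K}D(k)p_k$. By switching to $b_j$, an author $j\in T$ would be selected on every $k\notin K$ with $b_j(k)\ge p_k/2$. Summing the equilibrium conditions over $T$ gives
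$$Y_S\ge\sum_{k\notin K}D(k)(\beta_k-p_k/2).$$
Adding the two bounds yields
$$2Y_S+\tfrac12P_S\ge\sum_{k\in K}D(k)p_k+\sum_{k\notin K}D(k)\beta_k,$$
which implies (4). ∎

The thresholds are useful only if the authors of $T$ can meet them. The documents in $\mathbf a^S$ depend on $S$, so we cannot regard $S$ as a random sample of a fixed corpus. The key step is to build the deviations $b_j$ from the equilibria of two other seeds.

**Lemma 5.** $3P\le15G+16Y$.

*Proof.* Draw $S'$ independently of $S$ with the same distribution, and let $S''=[n-1]\setminus S'$. Then $S''$ has this distribution too. Put $b_j=a_j^{S'}$ for $j\in S'$ and $b_j=a_j^{S''}$ for $j\in S''$. Let $s_k'$ and $s_k''$ be the second-highest sample qualities in these two equilibria.

Condition on $S'$, fix $k$, and suppose without loss of generality that $s_k'\ge s_k''$. Assume first that $s_k''>0$, and consider the two best authors of $S'$ and the two best of $S''$ on topic $k$. With probability $\frac12$ the partition $(S,T)$ separates the first pair, and then $\min(\alpha_k,\beta_k)\ge s_k'$. With probability $\frac78$ it does not put all four on one side, and then $\min(\alpha_k,\beta_k)\ge s_k''$. Therefore
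$$\mathbb E[\min(\alpha_k,\beta_k)\mid S']\ge\tfrac12s_k'+\tfrac38s_k''\ge\tfrac7{16}(s_k'+s_k'').$$
If $s_k''=0$, the same bound follows from the first pair alone, or is trivial.

Both $\sum_kD(k)s_k'$ and $\sum_kD(k)s_k''$ have expectation $P-G$. Also,
$$\min(\alpha_k,\beta_k)\le(\alpha_k-p_k)_++\min(p_k,\beta_k).$$
Taking expectations in (3) and (4) now gives
$$\tfrac78(P-G)\le G+2Y+\tfrac12P,$$
which rearranges to the lemma. ∎

**Theorem 2.** *$R^{SA}$ is complete, local and $u^{Ac}$-learnable, and has price of anarchy at most 24.*

*Proof.* By Proposition 1, only the welfare bound remains. On each topic, a fixed best author of $\mathbf o_{-n}$ belongs to $S$ with probability $\frac12$. Applying (3) with $b_j=o_j$ gives
$$\tfrac12V(\mathbf o_{-n})\le\mathbb E[V(\mathbf o_S)]\le P+G.$$
By Lemma 5 and (2),
$$\mathrm{OPT}\le v_n+2P+2G\le v_n+12G+\tfrac{32}3Y\le24\,\mathbb E[U(\mathbf a^S)].\qquad∎$$

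## 4 Inefficiency under Local Mediators

The credit mediator links different queries, and the sampling mediator uses a seed. We now show that a mediator with neither feature cannot have a constant guarantee under either utility. The lower bounds allow the mediator to discriminate among authors and to leave queries unanswered.

### 4.1 Exposure-Targeted Utility

**Theorem 3.** *The best price of anarchy of a local $u^{Ex}$-learnable mediator is exactly $n$, with or without a seed.*

*Proof.* For the lower bound, choose an author $j$ with $\mathbb E[\rho_j(0,\dots,0)]\le1/n$. Give every other author only the zero document. Let $f(q)$ be the display probability of $j$ on a topic where her quality is $q$.

Fix $\eta\in(0,1)$ and a positive integer $L$. Take $D=(\eta,1-\eta)$ and $q_i=\eta^{2i}$. In game $i\in[L]$, author $j$ has the narrow document $(q_i,0)$ and the broad documents $(q_h,q_h)$ for $i<h\le L+1$. Here $\mathrm{OPT}=\eta q_i$, and each broad document has value at most $\eta\,\mathrm{OPT}$. The narrow document earns exposure at most $f(0)+\eta$.

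Fix the seed, and call $h$ *high* if $f(q_h)>f(0)+\eta$. If some $h>i$ is high, the author chooses a broad document in game $i$. If no $h\ge i$ is high, even the narrow document gives $U\le(f(0)+\eta)\mathrm{OPT}$. So this bound holds at every PNE of every game, except possibly the game indexed by the largest high $h$.

Averaging over seeds and games, some game has expected welfare at most $(1/n+\eta+1/L)\mathrm{OPT}$. Now let $\eta\to0$ and $L\to\infty$.

For the upper bound, use the linear ranking function of Madmon et al. (2025):
$$\rho_j(q)=\frac1n\Big(1+q_j-\frac1{n-1}\sum_{i\ne j}q_i\Big).$$
The exposure of $j$ is $V(a_j)/n$ plus a term she does not control. Hence improvements raise $\sum_jV(a_j)$, and at a PNE each author maximizes $V(a_j)$. Writing $\bar q$ for the mean quality on a topic,
$$\sum_jq_j\rho_j(q)=\bar q+\frac1{n-1}\sum_j(q_j-\bar q)^2\ge\bar q.$$
Thus $U\ge\frac1n\sum_jV(a_j)\ge\frac1n\sum_jV(o_j)\ge\mathrm{OPT}/n$. ∎

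### 4.2 Action-Targeted Utility

For clicks, local mediators without a seed come close to a constant.

**Proposition 3.** *There is a complete, local, $u^{Ac}$-learnable mediator without a seed whose price of anarchy is at most $4\ln(2H_n)+3$.*

For the matching lower bound, fix a local $u^{Ac}$-learnable mediator $\rho$ without a seed, with price of anarchy at most $C<\infty$. Write $\pi_j(q)=q_j\rho_j(q)$. Games with one topic and one document per author show that
$$\sum_j\pi_j(q)\ge\frac1C\max_jq_j\qquad\text{for all }q\in[0,1]^n.\tag{5}$$

Learnability forces a weighted potential on every set of authors.

**Lemma 6.** *For every nonempty $J\subseteq N$ there are weights $w\in\mathbb R_{\ge0}^J$, not all zero, and a function $\Psi:[0,1]^n\to\mathbb R$ such that*
$$\Psi(q)-\Psi(0,q_{-j})=w_j\pi_j(q)\qquad\text{for all }q\text{ and all }j\in J.$$

We use it to select layers of authors such that later layers have little influence on the potential.

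**Lemma 7.** *Suppose $L\ge1$ and $n\ge2^{64^L}$. There are disjoint nonempty sets $Z_1,\dots,Z_L\subseteq N$ with the following property, where $\kappa_\ell=H_{|Z_\ell|}$. For each $\ell$ there is a pair $(w^\ell,\Psi^\ell)$ as in Lemma 6, for a set containing $Z_\ell\cup\dots\cup Z_L$, such that*
$$1\le w^\ell_j\le2\quad(j\in Z_\ell),\qquad w_j^\ell\,\frac{\kappa_h}{\kappa_\ell}\le4\cdot64^{\ell-h}\quad(j\in Z_h,\ h>\ell).$$

We give the later layers higher quality. Each stage must be served well, yet the later layers cannot take much traffic from the earlier ones. This forces $C$ to grow with $L$.

**Theorem 4.** *The best price of anarchy of a local $u^{Ac}$-learnable mediator without a seed is $\Theta(\log\log n)$.*

*Proof.* Proposition 3 gives the upper bound. For the lower bound, let $n$ be large enough that $L=\lfloor\log_{64}\log_2n\rfloor\ge1$. Take the layers of Lemma 7, and assign layer $\ell$ the quality $\theta_\ell=2^{\ell-L}$.

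Draw independent sets $X_\ell\subseteq Z_\ell$ as follows. The set $X_\ell$ is empty with probability $\frac12$. For $1\le i\le|Z_\ell|$, it is a uniformly random $i$-subset with probability $1/(2i\kappa_\ell)$.

If $z$ vanishes on $Z_\ell$ and $X\subseteq Z_\ell$, write $z+X$ for the vector obtained by giving the authors of $X$ quality $\theta_\ell$. Let $q^h=0+X_1+\dots+X_h$, and for $\ell\le h$ define
$$r_{\ell,h}=\mathbb E\sum_{j\in X_\ell}w^\ell_j\rho_j(q^h).$$

Fix $\ell\le h$ and a vector $z$ vanishing on $Z_h$, and add the authors of $Z_h$ in uniformly random order. After $i$ additions they form a uniform $i$-subset, and the last one added is uniform in that subset. Summing the increments of $\Psi^\ell$ gives
$$\Psi^\ell(z+Z_h)-\Psi^\ell(z)=2\theta_h\kappa_h\,\mathbb E_{X_h}\sum_{j\in X_h}w^\ell_j\rho_j(z+X_h).\tag{6}$$

Let $z^h$ be $q^h$ with layer $\ell$ set to zero. Applying (6) to layer $\ell$ itself,
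$$2\theta_\ell\kappa_\ell\,r_{\ell,h}=\mathbb E\big[\Psi^\ell(z^h+Z_\ell)-\Psi^\ell(z^h)\big].$$
Adding an author of layers $\ell,\dots,L$ never decreases $\Psi^\ell$. Hence, for $h>\ell$,
$$
\begin{aligned}
2\theta_\ell\kappa_\ell\,(r_{\ell,h-1}-r_{\ell,h})
&\le\mathbb E\big[\Psi^\ell(z^h)-\Psi^\ell(z^{h-1})\big]\\
&\le\mathbb E\big[\Psi^\ell(z^{h-1}+Z_h)-\Psi^\ell(z^{h-1})\big]\\
&=2\theta_h\kappa_h\,\mathbb E\sum_{j\in X_h}w^\ell_j\rho_j(z^h).
\end{aligned}
$$
The event $X_\ell=\emptyset$ has probability $\frac12$, is independent of $z^h$, and implies $q^h=z^h$. Since $w^h_j\ge1$ on $Z_h$, it follows that $\mathbb E\sum_{j\in X_h}\rho_j(z^h)\le2r_{h,h}$. Lemma 7 now yields
$$r_{\ell,h-1}-r_{\ell,h}\le8\cdot32^{\ell-h}\,r_{h,h}.$$

Let $r_\ell^*=\max_{h\ge\ell}r_{\ell,h}$. Telescoping gives
$$r_\ell^*\le r_{\ell,L}+8\sum_{h>\ell}32^{\ell-h}r_h^* .$$
Display probabilities sum to at most 1, so $\sum_\ell r_{\ell,L}\le2$. Therefore $\sum_\ell r_\ell^*\le2+\frac8{31}\sum_\ell r_\ell^*$, and in particular $\sum_\ell r_\ell^*\le4$.

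Finally, $X_h$ is nonempty with probability $\frac12$. Applying (5) to $q^h$ and dividing by $\theta_h$,
$$\frac1{2C}\le\sum_{\ell\le h}2^{\ell-h}r_\ell^*.$$
Summing over $h$ gives $L/(2C)\le8$. Hence $C\ge L/16$. ∎

## 5 Discussion

We have shown that convergence of all better-response dynamics is compatible with a constant fraction of the optimal user welfare, for arbitrary multi-topic documents and without payments. For exposure, this requires accounting across queries. For clicks, it can be done one query at a time after a single public lottery.

One case remains open: we do not know whether a non-local mediator without a seed can achieve a constant for clicks. We also prove no polynomial bound on the convergence time of our mediators for clicks. The constants 7 and 24 are not claimed to be optimal, and the separation between Theorems 2 and 4 is asymptotic. Indeed, the bound in Proposition 3 is below 24 for all $n\le10^{40}$.

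Our model assumes that qualities are observed exactly and that users read one result. Our mediators sometimes display a poor document in order to maintain incentives. The credit mediator uses author identities only to break ties, but the mediators for clicks assign authors different roles. It would be interesting to obtain similar guarantees for ranked lists, for noisy quality estimates, and for documents that are costly to produce.

## References

Ben Basat, R.; Tennenholtz, M.; and Kurland, O. 2017. A game theoretic analysis of the adversarial retrieval setting. *JAIR* 60.

Ben-Porat, O.; Rosenberg, I.; and Tennenholtz, M. 2019. Convergence of learning dynamics in information retrieval games. In *AAAI*.

Ben-Porat, O.; Rosenberg, I.; and Tennenholtz, M. 2020. Content provider dynamics and coordination in recommendation ecosystems. In *NeurIPS*.

Ben-Porat, O., and Tennenholtz, M. 2018. A game-theoretic approach to recommendation systems with strategic content providers. In *NeurIPS*.

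Chen, H.-L.; Roughgarden, T.; and Valiant, G. 2010. Designing network protocols for good equilibria. *SIAM Journal on Computing* 39.

Feldman, M.; Gravin, N.; and Lucier, B. 2015. Combinatorial auctions via posted prices. In *SODA*.

Fisher, M. L.; Nemhauser, G. L.; and Wolsey, L. A. 1978. An analysis of approximations for maximizing submodular set functions II. *Mathematical Programming Study* 8.

Goldberg, A. V.; Hartline, J. D.; and Wright, A. 2001. Competitive auctions and digital goods. In *SODA*.

Gopalakrishnan, R.; Marden, J. R.; and Wierman, A. 2014. Potential games are necessary to ensure pure Nash equilibria in cost sharing games. *Mathematics of Operations Research* 39.

Madmon, O.; Pipano, I.; Reinman, I.; and Tennenholtz, M. 2025. The search for stability: Learning dynamics of strategic publishers with initial documents. *JAIR* 83.

Monderer, D., and Shapley, L. S. 1996. Potential games. *Games and Economic Behavior* 14.

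Nachimovsky, H., and Tennenholtz, M. 2025. On the power of strategic corpus enrichment in content creation games. In *AAAI*.

Reinman, I.; Madmon, O.; Tennenholtz, M.; and Kurland, O. 2026. Stability in competitive search with results diversification. In *ICTIR*. arXiv:2606.10053.

Robertson, S. E. 1977. The probability ranking principle in IR. *Journal of Documentation* 33.

Vetta, A. 2002. Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions. In *FOCS*.

Yao, F.; Li, C.; Nekipelov, D.; Wang, H.; and Xu, H. 2023a. How bad is top-$K$ recommendation under competing content creators? In *ICML*.

Yao, F.; Li, C.; Sankararaman, K. A.; Liao, Y.; Zhu, Y.; Wang, Q.; Wang, H.; and Xu, H. 2023b. Rethinking incentives in recommender systems: Are monotone rewards always beneficial? In *NeurIPS*.

## A Omitted Proofs from Section 4

**Proof of Proposition 3.** Consider one topic, with qualities $q_1,\dots,q_{n-1}$ for the first $n-1$ authors. Let $B$ be their maximum, let $\tau=B/(2H_n)$, and let $\nu(t)$ count those that are at least $t$. Define
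$$\Phi(q)=\frac B2+\int_\tau^\infty H_{\nu(t)}\,dt,\qquad\mu_j(q)=\Phi(q)-\Phi(0,q_{-j}).$$
Let $B',\tau',\nu'$ be the same quantities after $q_j$ is set to zero. Then
$$\mu_j=\int_\tau^{\max(\tau,q_j)}\frac{dt}{\nu(t)}+\Big(\frac{B-B'}2-\int_{\tau'}^\tau H_{\nu'(t)}\,dt\Big).$$
The term in parentheses lies in $[0,(B-B')/2]$, so it vanishes unless $j$ is the unique best author. Put $\Lambda=\ln(2H_n)+\frac12$. We obtain
$$\sum_{j:q_j>0}\frac{\mu_j}{q_j}\le\Lambda,\qquad\sum_j\mu_j\ge B-\tau\ge\frac B2,\qquad\mu_j\ge\frac{(q_j-B')_+}2.\tag{7}$$
All three bounds are trivial if $B=0$. Otherwise, the first holds because the integrals contribute at most $\int_\tau^Bdt/t$ and the terms in parentheses at most $\frac12$. The second holds because the integrals sum to $B-\tau$. For the third, $q_j>B'$ implies $\mu_j\ge q_j-\max(\tau,B')$ and $\tau\le q_j/2$.

Display author $j<n$ with probability $4\mu_j/\big((4\Lambda+1)q_j\big)$, or 0 if $q_j=0$. Give the remainder, which is at least $1/(4\Lambda+1)$, to author $n$.

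An improvement by $j<n$ raises the $D$-average of $\Phi$. An improvement by $n$ leaves that average unchanged and raises her utility. Hence the mediator is learnable.

At a PNE, let $W$ be the $D$-average of $\sum_j\mu_j$. The second bound in (7) gives $V(\mathbf a_{-n})\le2W$. The third, applied to the deviations $o_j$, gives $V(\mathbf o_{-n})\le V(\mathbf a_{-n})+2W\le4W$. Since author $n$ could publish $o_n$,
$$U\ge\frac{4W+V(o_n)}{4\Lambda+1}\ge\frac{\mathrm{OPT}}{4\ln(2H_n)+3}.\qquad∎$$

**Proof of Lemma 6.** Consider finite closed walks in $[0,1]^n$ in which each step changes a single coordinate, belonging to $J$. For such a walk, let $\gamma_j$ be the total change in $\pi_j$ over the steps that change coordinate $j$. Let $\mathcal L\subseteq\mathbb R^J$ be the span of all these vectors $\gamma$. We claim that no vector of $\mathcal L$ has all coordinates positive.

Suppose $\Gamma=\sum_k\lambda_k\gamma^k$ is such a vector. Reversing walks where necessary, we may assume that every $\lambda_k>0$. Create a topic of demand $\lambda_k$ for each walk. Run the walks one after another, each on its own topic, while the other topics rest at their starting points. This gives a closed sequence of unilateral document changes. The changes in the utility of $j\in J$ at her own steps sum to $\Gamma_j>0$.

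Let her successive documents be $x_0,\dots,x_r=x_0$, with utility changes $d_1,\dots,d_r$. Choose positive numbers $b_0,\dots,b_r=b_0$ such that
$$d_t+b_t-b_{t-1}=\Gamma_j/r\qquad(1\le t\le r).$$
For each $t<r$, add a topic on which this occurrence $x_t$ has quality 1 and every other document has quality 0. By (5), $x_t$ earns a positive number of clicks per unit of demand there. Choose the demand so that it earns exactly $b_t$. No other document earns anything on that topic.

Do this for all $j\in J$ and normalize the demands. By locality, every step of the closed sequence is now a strict improvement. This contradicts learnability and proves the claim.

Gordan's theorem states that a subspace containing no strictly positive vector is orthogonal to some nonzero $w\ge0$. For such a $w$, the weighted changes $w_j\Delta\pi_j$ of the moving authors sum to zero on every closed walk. Define $\Psi(q)$ as their sum along any walk that starts at $q$ with its $J$-coordinates set to zero and ends at $q$. This does not depend on the walk. Since $\pi_j(0,q_{-j})=0$, the required identity follows. ∎

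**Proof of Lemma 7.** Put $n_\ell=2^{64^{L+1-\ell}}$ for $1\le\ell\le L+1$, and let $J_1$ be any set of $n_1$ authors. Given $J_\ell$ with $\ell\le L$, take $(w^\ell,\Psi^\ell)$ from Lemma 6. Let $J_{\ell+1}$ consist of the $n_{\ell+1}$ authors of smallest weight, and let $w'$ be the largest weight among them. We choose $Z_\ell\subseteq J_\ell\setminus J_{\ell+1}$ and rescale the pair as follows.

- Suppose the largest weight in $J_\ell$ is at least $w'\ln n_\ell$. Let $Z_\ell$ consist of one author of that weight outside $J_{\ell+1}$, and rescale her weight to 1. Then $w'\le1/\ln n_\ell$.
- Otherwise $w'>0$, and the at least $n_\ell/2$ weights in $J_\ell\setminus J_{\ell+1}$ lie in $[w',w'\ln n_\ell)$. This range is covered by $\lceil\log_2\ln n_\ell\rceil$ intervals $[2^iw',2^{i+1}w')$ with $i\ge0$. As $n_\ell\ge2^{64}$, one of them contains the weights of at least $\sqrt{n_\ell}$ of these authors. Let them form $Z_\ell$, and rescale that interval to $[1,2)$. Then $w'\le1$ and $\kappa_\ell\ge\frac12\ln n_\ell$.

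In both cases, $1\le w_j^\ell\le2$ on $Z_\ell$ and $w^\ell_j\le2\kappa_\ell/\ln n_\ell$ on $J_{\ell+1}$. For $h>\ell$ we have $Z_h\subseteq J_{\ell+1}$ and
$$\kappa_h\le2\ln n_h=2\cdot64^{\ell-h}\ln n_\ell .$$
Multiplying the last two bounds proves the lemma. ∎
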